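# A short proof of the Fu–Lai theorem on Fourier frames, and of the conjecture behind it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Lai proved that if $\nu$ and $\lambda$ are continuous measures carried by a packing pair, then $\nu*\lambda+\delta_t*\nu$ is translationally singular and has no frame measure. We prove the full theorem in three short paragraphs, using only elementary measure theory. Fu and Lai offered their theorem as evidence for the conjecture that every measure with a Fourier frame is translationally absolutely continuous. We prove that conjecture by a separate short argument. We also show that the nonexistence of frame measures does not require the packing hypothesis.

## 1. Introduction

All measures are positive Borel measures on $\mathbb R^d$. We write $\operatorname{supp}\sigma$ for the closed support of $\sigma$, and $\widehat\sigma(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\sigma(x)$.

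Let $\rho$ be a nonzero finite measure. A locally finite measure $\Gamma$ is a *frame measure* for $\rho$ [DHW], with bounds $0<A\le B<\infty$, if

$$
A\|f\|_{L^2(\rho)}^2\le\int|\widehat{f\rho}|^2\,d\Gamma\le B\|f\|_{L^2(\rho)}^2\qquad\text{for all } f\in L^2(\rho).\tag{1}
$$

A *Fourier frame* is the case where $\Gamma$ is the counting measure of a set of frequencies.

A *Borel support* of $\rho$ is a Borel subset of $\operatorname{supp}\rho$ of full measure. The measure $\rho$ is *translationally absolutely continuous* if it has a Borel support $X$ such that

$$
F\subset X\text{ Borel},\quad\rho(F)=0\quad\Longrightarrow\quad\rho(F+s)=0\ \text{ for all }s\in\mathbb R^d.\tag{2}
$$

Otherwise $\rho$ is *translationally singular*. This is equivalent to [FL, Definition 1.1], which asks that $F\mapsto\rho((F\cap E)+s)$ be absolutely continuous with respect to $\rho$ for all $s$ and all $E\subset X$ of positive measure. Indeed, the case $E=X$ is (2), and it implies the other cases.

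Compact sets $K_1,K_2$ form a *packing pair* if $(K_1-K_1)\cap(K_2-K_2)=\{0\}$.

**Theorem 1** (Fu–Lai [FL, Theorems 1.4 and 2.6]). *Let $(K_1,K_2)$ be a packing pair. Let $\nu$ and $\lambda$ be nonzero finite measures carried by $K_1$ and $K_2$ respectively, and suppose that $\lambda$ has no atoms. Then, for every $t\in\mathbb R^d$, the measure*
$$\rho=\nu*\lambda+\delta_t*\nu$$
*is translationally singular and has no frame measure. In particular, it has no Fourier frame.*

Fu and Lai also assume that $\nu$ has no atoms. We do not need this.

### Previous work

The proof in [FL] rests on five preparatory lemmas. It shows that the two summands of $\rho$ are mutually singular, transfers the frame inequalities to each summand, and uses the product structure of $\nu*\lambda$. Tahmasebi Birgani and Asgari [TA] extended the nonexistence statement to $(p,q)$-frame measures on locally compact abelian groups by the same route. I know of no simpler proof in the literature.

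Dutkay and Lai [DL] proved that, under (1), *if* a translated piece of $\rho$ is absolutely continuous with respect to $\rho$, then its density is at most $B/A$. They conjectured that this absolute continuity is automatic. An example of Lev [FL, Example 5.1] shows that it can fail on the closed support. Fu and Lai therefore stated the conjecture with Borel supports: every measure with a Fourier frame is translationally absolutely continuous [FL, Conjecture 1.2]. To my knowledge this has remained open.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It is complete as it stands and uses nothing from [FL] or from the later sections. Section 3 compares it with the original proof.

We also prove two further results. The first settles the conjecture, with the Dutkay–Lai constant.

**Theorem 2.** *Let $\rho$ be any nonzero finite measure that has a frame measure with bounds $A,B$. Then $\rho$ has a Borel support $X$ such that*
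$$
\rho(F+s)\le\frac BA\,\rho(F)\qquad\text{for all Borel }F\subset X\text{ and all }s\in\mathbb R^d.
$$
*In particular, $\rho$ is translationally absolutely continuous.*

Thus the first conclusion of Theorem 1 implies the second, for every measure.

**Theorem 3.** *Let $\nu$ and $\lambda$ be any nonzero finite measures with compact supports, and suppose that $\lambda$ has no atoms. Then, for every $t\in\mathbb R^d$, the measure $\nu*\lambda+\delta_t*\nu$ has no frame measure.*

## 2. Proof of Theorem 1

Write $K=K_1$ and $m=\nu(K)>0$.

**Step 1: almost every slice is null.** The sets $K+y$, $y\in K_2$, are pairwise disjoint, because a common point of $K+y$ and $K+y'$ gives $y-y'\in(K-K)\cap(K_2-K_2)$. Since $\rho$ is finite, only countably many of them have positive $\rho$-measure. Since $\lambda$ has no atoms,

$$
\rho(K+y)=0\qquad\text{for }\lambda\text{-almost every }y.\tag{3}
$$

**Step 2: $\rho$ is translationally singular.** Let $X$ be any Borel support of $\rho$. Then
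$$\int\nu(X^c-y)\,d\lambda(y)=(\nu*\lambda)(X^c)=0,$$
so by (3) there is a $y$ with $\nu(X^c-y)=0$ and $\rho(K+y)=0$. The set $F=X\cap(K+y)$ is a $\rho$-null subset of $X$, but $\rho\ge\delta_t*\nu$ gives
$$
\rho(F+t-y)\ge\nu(F-y)=\nu\big((X-y)\cap K\big)=m>0.
$$
Hence (2) fails for every $X$.

**Step 3: $\rho$ has no frame measure.** Suppose that (1) holds. Let $y\in\operatorname{supp}\lambda$, let $U_r$ be the closed ball of radius $r>0$ about $y$, and let $\lambda_r$ be the probability measure $\lambda|_{U_r}/\lambda(U_r)$. Since $\nu*\lambda_r\le\rho/\lambda(U_r)$ and $\delta_t*\nu\le\rho$, the Radon–Nikodym theorem gives
$$
\nu*\lambda_r=f\rho,\qquad\delta_t*\nu=g\rho,\qquad\text{with $f$ bounded and }0\le g\le1.
$$
Now $|\widehat{f\rho}|=|\widehat\nu|\,|\widehat{\lambda_r}|\le|\widehat\nu|=|\widehat{g\rho}|$ everywhere, so (1) yields
$$A\int f^2\,d\rho\le B\int g^2\,d\rho\le B\int g\,d\rho=Bm.$$
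The measure $f\rho$ has mass $m$ and is carried by $K+U_r$. By Cauchy–Schwarz,
$$
m^2=\Big(\int_{K+U_r}f\,d\rho\Big)^2\le\frac BA\,m\,\rho(K+U_r).
$$
As $r\downarrow0$, the compact sets $K+U_r$ decrease to $K+y$. Therefore

$$
\rho(K+y)\ge\frac AB\,\nu(K)\qquad\text{for every }y\in\operatorname{supp}\lambda,\tag{4}
$$

which contradicts (3). $\qquad\blacksquare$

## 3. Comparison with the original proof

The table shows what becomes of each preparatory lemma of [FL].

| Lemma of [FL] | In Section 2 |
|---|---|
| 2.1: frame inequalities pass to translates and to separated summands | Not needed. We apply (1) only to $\rho$. |
| 2.2: disjointness of slices, and product formulas for $\nu*\lambda$ on sumsets | Only the one-line disjointness statement is kept. |
| 2.3: $\nu*\lambda$ vanishes on *every* translate of $\operatorname{supp}\nu$ | Not needed. The summands are never separated. |
| 2.4: a second counting argument, to select a slice | Replaced by the countability remark in Step 1, applied to $\rho$ itself. |
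| 2.5: a Borel support of a sum splits into supports of the summands | Not needed. Step 2 treats all Borel supports at once. |

The main saving comes from the choice of test functions. Fu and Lai use indicators of sumsets, so they must identify the restriction of the measure to those sets. The densities $f$ and $g$ have the required Fourier transforms by definition, and Cauchy–Schwarz makes it unnecessary to compute them.

Step 2 also supplies a detail. In [FL], general Borel supports are handled by repeating the argument for closed supports. That argument uses the inclusion $\operatorname{supp}\nu+y\subset\operatorname{supp}(\nu*\lambda)$, whose analogue for Borel supports can fail at a given $y$. It holds up to a $\nu$-null set for almost every $y$, which is what Step 2 uses.

Several ingredients have precedents. Counting disjoint slices and restricting $\lambda$ to a small ball both come from [FL]. Comparing a piece of a measure with its translate through (1) is the idea of [DL]. For overlapping self-similar measures, Wang and Tang [WT] and W.-J. Wang [W] use Radon–Nikodym densities as test functions, and [W] combines them with Cauchy–Schwarz. Those two papers also work near an extreme point of the support, as we do in Section 5.

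## 4. Proof of Theorem 2

The difficulty is that a single set $X$ must serve uncountably many translations. We take $X$ to be a set on which countably many frame expansions converge pointwise along subsequences. This choice makes no reference to the translation.

Define $T:L^2(\rho)\to L^2(\Gamma)$ by $Tf=\widehat{f\rho}$. Then (1) says that $AI\le T^*T\le BI$. In particular, $T^*T$ is invertible and $\|T^*\|^2\le B$.

Fix a Borel set $Q$, and let $c=T(T^*T)^{-1}\mathbf 1_Q$. These are the canonical frame coefficients of $\mathbf 1_Q$, as in [DS]. They satisfy
$$
T^*c=\mathbf 1_Q,\qquad\|c\|_{L^2(\Gamma)}^2=\big\langle\mathbf 1_Q,(T^*T)^{-1}\mathbf 1_Q\big\rangle\le\frac{\rho(Q)}A.
$$
Since $\Gamma$ is locally finite, the truncations $c_n=c\,\mathbf 1_{\{|\xi|\le n\}}$ lie in $L^1(\Gamma)$. So
$$
P_n(x)=\int c_n(\xi)\,e^{2\pi i\xi\cdot x}\,d\Gamma(\xi)
$$
is a bounded continuous function, defined at every $x\in\mathbb R^d$. By Fubini's theorem, for each $s$ the function $P_n(\cdot-s)$ represents $T^*(e^{-2\pi i\xi\cdot s}c_n)$ in $L^2(\rho)$. Hence

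$$
\int|P_n(x-s)|^2\,d\rho(x)\le B\|c\|_{L^2(\Gamma)}^2\le\frac BA\,\rho(Q)\qquad\text{for all $n$ and all }s.\tag{5}
$$

Also $P_n=T^*c_n\to\mathbf 1_Q$ in $L^2(\rho)$. Choose a subsequence $P_{n_k}$ that converges to $\mathbf 1_Q$ at every point of a Borel set $X_Q$ of full $\rho$-measure. For any $s$ and any $x\in(Q\cap X_Q)+s$, we then have $P_{n_k}(x-s)\to1$. Fatou's lemma and (5) give

$$
\rho\big((Q\cap X_Q)+s\big)\le\frac BA\,\rho(Q)\qquad\text{for all }s.\tag{6}
$$

Let $\mathcal Q$ be the countable family of finite unions of open boxes with rational vertices. Then
$$X=\operatorname{supp}\rho\cap\bigcap_{Q\in\mathcal Q}X_Q$$
is a Borel support of $\rho$. Let $F\subset X$ be Borel, and let $O\supset F$ be open. Write $O$ as an increasing union of sets $Q_j\in\mathcal Q$. Since $F\cap Q_j\subset Q_j\cap X_{Q_j}$, inequality (6) gives
$$
\rho(F+s)=\lim_{j\to\infty}\rho\big((F\cap Q_j)+s\big)\le\frac BA\,\rho(O).
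$$
Finite Borel measures on $\mathbb R^d$ are outer regular, so taking the infimum over $O$ finishes the proof. $\qquad\blacksquare$

Steps 1 and 2 together with Theorem 2 give a second proof of Theorem 1, in which the Fourier transform of $\nu*\lambda$ never appears.

## 5. Proof of Theorem 3

Put $\kappa=\lambda+\delta_t$ and $\rho=\nu*\kappa$, and suppose that (1) holds. Besides (1), the derivation of (4) used only that $\nu$ is a nonzero measure carried by the compact set $K$, that $\nu*\lambda\le\rho$, and that $\delta_t*\nu\le\rho$. We may therefore apply it with $(\nu|_C,C)$ in place of $(\nu,K)$ and the same $\rho$, for any compact $C$ with $\nu(C)>0$:

$$
\rho(C+y)\ge\frac AB\,\nu(C)\qquad\text{for every }y\in\operatorname{supp}\lambda.\tag{7}
$$

Let $y$ be a point of $\operatorname{supp}\lambda$ farthest from $t$, and put $u=y-t$. Since $\lambda$ has no atoms, $u\ne0$ and $\kappa(\{y\})=0$. The support of $\kappa$ lies in the closed ball of radius $|u|$ about $t$, so
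$$(y-z)\cdot u>0\qquad\text{for all }z\in\operatorname{supp}\kappa\setminus\{y\}.$$
Let $M=\max\{x\cdot u:x\in\operatorname{supp}\nu\}$, and for $\varepsilon>0$ put
$$
C_\varepsilon=\{x\in\operatorname{supp}\nu:M-x\cdot u\le\varepsilon\},\qquad
D_\varepsilon=\{z\in\operatorname{supp}\kappa:(y-z)\cdot u\le\varepsilon\}.
$$
Then $C_\varepsilon$ is compact, $\nu(C_\varepsilon)>0$, and $D_\varepsilon$ decreases to $\{y\}$ as $\varepsilon\downarrow0$.

Suppose that $x\in\operatorname{supp}\nu$, $z\in\operatorname{supp}\kappa$ and $x+z\in C_\varepsilon+y$. Then $(M-x\cdot u)+(y-z)\cdot u\le\varepsilon$. Both terms are nonnegative, so $x\in C_\varepsilon$ and $z\in D_\varepsilon$. Together with (7), this gives
$$
\frac AB\,\nu(C_\varepsilon)\le\rho(C_\varepsilon+y)\le\nu(C_\varepsilon)\,\kappa(D_\varepsilon).
$$
Thus $A/B\le\kappa(D_\varepsilon)\to\kappa(\{y\})=0$, a contradiction. $\qquad\blacksquare$

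The packing hypothesis cannot be dropped from the other conclusion of Theorem 1. If $\nu=\lambda$ is Lebesgue measure on $[0,1]$ and $t=0$, then $\rho$ is equivalent to Lebesgue measure on $[0,2]$, and (2) holds with $X=[0,2]$.
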